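\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\title[Tangent bundle of punctual Hilbert scheme]{Endomorphisms and stability of the tangent bundle of the punctual Hilbert scheme of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the endomorphism algebra of the tangent bundle of the Hilbert scheme $X^{[n]}$ of a surface $X$, refining Sarkar's description of its indecomposable summands. We then give a necessary and sufficient condition for this bundle to be slope stable: in a large range of polarizations, the only obstructions come from foliations, vector fields and one-forms on $X$. If $X$ has irregularity zero and a finitely generated cone of curves, the range is the whole ample cone once $n$ is large. In particular, if $X$ has irregularity zero and Picard number one, then for large $n$ the tangent bundle of $X^{[n]}$ is stable for every polarization.
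\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\CC$. Let $X$ be a smooth projective surface and let $n\geq2$. By \cite{Fo}, the Hilbert scheme $X^{[n]}$ of length $n$ subschemes of $X$ is smooth of dimension $2n$. Sarkar \cite[Theorem 6.1]{Sa} proved that $T_{X^{[n]}}$ is the direct sum of an indecomposable bundle and a trivial bundle of rank at most $2$, and listed the surfaces for which the trivial part is nonzero. Indecomposability for Quot schemes on curves has since been studied in \cite{BSV}.

A stable bundle is \textit{simple}, meaning that its endomorphisms are scalars, and a simple bundle is indecomposable. This article is about these two stronger properties. The first result settles simplicity. A vector field $\xi$ and a one-form $\omega$ on $X$ induce a vector field $\xi_n$ and a one-form $\omega_n$ on $X^{[n]}$. Let $e(X)$ be the rank of the pairing $H^0(T_X)\times H^0(\Omega_X)\to\CC$.

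\begin{maintheorem}\label{A}
Let $X$ be a compact connected complex surface, not necessarily projective, and let $X^{[n]}$ be its Douady space of $n\geq2$ points. The map
\[
\CC\oplus\big(H^0(T_X)\otimes H^0(\Omega_X)\big)\longrightarrow \End(T_{X^{[n]}}),\qquad (c,\xi\otimes\omega)\longmapsto c+\xi_n\otimes\omega_n,
\]
is bijective. Thus $T_{X^{[n]}}$ is simple if and only if $H^0(T_X)=0$ or $H^0(\Omega_X)=0$. Moreover $T_{X^{[n]}}\cong\OO^{\oplus e(X)}\oplus\mathcal E$ with $\mathcal E$ indecomposable.
\end{maintheorem}

For projective $X$, the last assertion is the decomposition found in \cite{Sa}.

Stability depends on a polarization. An ample class $H$ on $X$ gives a big and nef class $H_n$ on $X^{[n]}$. If $2\delta$ is the divisor of nonreduced subschemes, then $H_n-t\delta$ is ample for small $t>0$. Stability of tautological bundles and their relatives has been studied in \cite{Sch}, \cite{Wa}, \cite{St}, \cite{KRZ}, for $H_n$ and for ample classes sufficiently close to it. The closest work to ours is Stapleton's \cite{St}. He proves that $V^{[n]}$ is $H_n$-stable for every $H$-stable bundle $V\not\cong\OO_X$, and identifies $T_X^{[n]}$ with the logarithmic subsheaf of $T_{X^{[n]}}$. Together with his perturbation argument, this shows that if $T_X$ is $H$-stable, then $T_{X^{[n]}}$ is stable for ample classes in an unspecified neighbourhood of $H_n$. When $K_X$ is numerically trivial, Yau's theorem \cite{Yau} gives polystability for all polarizations.

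Our main result is an exact criterion, with no assumption on $T_X$. Write $K=K_X$, so that $K_n$ is the canonical class of $X^{[n]}$.

\begin{maintheorem}\label{B}
Let $X$ be a smooth projective surface and $h$ an ample divisor. There is $\epsilon>0$ with the following property. Let $n\geq2$, and let $A=H_n-t\delta$ be a real ample class with $H-h$ nef and $t\leq\epsilon n^{-3/4}$. Then $T_{X^{[n]}}$ is slope stable with respect to $A$ if and only if:
\begin{enumerate}
\item[(i)] $(2L_n+K_n-2\delta)\cdot A^{2n-1}<0$ for every invertible subsheaf $L\subset T_X$,
\item[(ii)] $K_n\cdot A^{2n-1}<0$ if $H^0(T_X)\neq0$,
\item[(iii)] $K_n\cdot A^{2n-1}>0$ if $H^0(\Omega_X)\neq0$.
\end{enumerate}
It is semistable if and only if the same conditions hold with weak inequalities.
\end{maintheorem}

The conditions say that $L^{[n]}$, the image of $\xi_n$ and the kernel of $\omega_n$ do not destabilize. For fixed $H$, ampleness forces $t=O(1/n)$. So for large $n$ the bound on $t$ is automatic, and the criterion reaches the far boundary of the ample cone.

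\begin{maintheorem}\label{C}
Let $X$ be a smooth projective surface.
\begin{enumerate}
\item For each ample $H$ there is $n_0$ such that, for $n\geq n_0$, the criterion of Theorem \ref{B} holds for every ample class $H_n-t\delta$.
\item If $\overline{NE}(X)$ is spanned by finitely many curves, $n_0$ can be chosen independently of $H$. If also $q(X)=0$, then for $n\geq n_0$ the criterion holds for every polarization of $X^{[n]}$.
\item If $q(X)=0$ and $X$ has Picard number one, then for all large $n$ the bundle $T_{X^{[n]}}$ is stable for every polarization.
\end{enumerate}
\end{maintheorem}

Part (2) covers all del Pezzo and all toric surfaces. A lower bound on $n$ is needed already for $\PP^2$, see Example \ref{plane}.

We can also locate the wall given by (i). Let $\nu(H)=\mu_{H,\max}(T_X)-\mu_H(T_X)$. This number is zero exactly when $T_X$ is $H$-semistable.

\begin{maintheorem}\label{D}
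Let $H$ be ample on $X$. Assume that $K\cdot H<0$ if $H^0(T_X)\neq0$, and that $K\cdot H>0$ if $H^0(\Omega_X)\neq0$. There are $t_0,c>0$ such that, for all $n\geq2$ and all ample $A=H_n-t\delta$ with $t<t_0$, the bundle $T_{X^{[n]}}$ is
\begin{enumerate}
\item $A$-stable if $\nu(H)<2(n-1)t\,(1-ct)$,
\item $A$-unstable if $\nu(H)>2(n-1)t\,(1+ct)$.
\end{enumerate}
In particular, if $T_X$ is $H$-semistable and $K\cdot H\neq0$, then $T_{X^{[n]}}$ is stable for all these $A$.
\end{maintheorem}

As a consequence, $T_{X^{[n]}}$ can be stable although $T_X$ is unstable for every polarization. This happens for the Hirzebruch surfaces $\mathbb F_2$ and $\mathbb F_3$, see Example \ref{hirz}.

Here is an outline of the proof of Theorem \ref{B}. As in \cite{St} and \cite{Sa}, we pull a subsheaf $F\subset T_{X^{[n]}}$ back to $X^n$. This forgets the coefficient of $\delta$ in $c_1(F)$, which matters once $t>0$. In \S4 we show that this coefficient can be positive only if the Pl\"ucker coordinates of $F$ vanish along the diagonals. Such vanishing produces curves on $X$ through $n-1$ general points, and lowers the degree of $F$ by an amount of order $\sqrt n$. In \S5 we estimate the curve class $A^{2n-1}$ uniformly in $n$ and $H$, and find that the gain from $\delta$ is only of order $nt$. The induction used there is modelled on the one in the Lov\'asz local lemma \cite{EL}.

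We do not answer the following question in full.

\begin{question}
Given any $X$, does the criterion of Theorem \ref{B} hold for every polarization of $X^{[n]}$ once $n$ is large?
\end{question}

Two cases are left open by Theorem \ref{C}. If $q(X)>0$, there are polarizations not of the form $H_n-t\delta$. If the cone of curves is not finitely generated, our $n_0$ may grow as $H$ approaches the boundary of the ample cone.

Theorem \ref{A} is proved in \S3, Theorem \ref{B} in \S6, and Theorems \ref{C} and \ref{D} in \S7.

\section{Notations and conventions}
\begin{itemize}
\item We put $Y=X^{[n]}$. The projections of $X^n$ are $\pi_i$ and $\pi_{ij}$, and $\Delta_{ij}$ are the diagonals.
\item $V^{[n]}$ is the tautological bundle, with fibre $H^0(V|_Z)$ at $Z$, and $\OO(\delta)=(\det\OO^{[n]})^{-1}$.
\item An $S_n$-invariant cohomology class on $X^n$ descends to the symmetric power, and so gives a class on $Y$. For $\gamma\in H^*(X,\CC)$, we write $\gamma_n$ for the class given by $\sum_i\pi_i^*\gamma$. For a line bundle $L$ we have $c_1(L^{[n]})=L_n-\delta$.
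\item A \textit{mixed class} is a real $(1,1)$-class $P\in H^1(X)\otimes H^1(X)\subset H^2(X^2)$ invariant under the exchange of factors. We write $P_n$ for the class given by $\sum_{i<j}\pi_{ij}^*P$. For projective $X$, every divisor class on $Y$ has the form $D_n+P_n+k\delta$, and $P=0$ if $q(X)=0$.
\item The zero divisor counts as effective. \textit{Unstable} means not semistable.
\item From \S4 on, $X$ is projective and $h$ is a very ample divisor with $\Omega_X(h)$ globally generated. This is no loss in Theorem \ref{B}, since $h,H,t$ may be multiplied by a common integer. We fix norms on $H^*(X)$ and $H^*(X^2)$. Unless stated otherwise, constants $C$ and the constants in $O(\cdot)$ depend only on $X$ and $h$.
\item On a smooth projective variety of dimension $N$, we put $\Vol(B)=\operatorname{vol}(B)/N!$. This is continuous in $B$, does not decrease when an effective class is added, and equals $\int e^B=B^N/N!$ for nef $B$ \cite[\S2.2]{La}. If $B,B'$ are nef, $B'-B$ is effective and $\gamma$ is a nef $(1,1)$-class, then
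\begin{equation}\label{mono}
0\leq\int\gamma\,e^{B}\leq\int\gamma\,e^{B'},
\end{equation}
as one sees by factoring $B'-B$ out of $B'^{\,N-1}-B^{N-1}$.
\end{itemize}

\section{Endomorphisms of the tangent bundle}

In this section we compare $T_Y$ with $T_{X^n}$ along the diagonals and prove Theorem \ref{A}.

Take the open subset of $X^n$ where at most one pair of points coincides, and let $\widetilde X$ be its blow-up along the diagonals. Then $\widetilde X/S_n$ is an open subset of $Y$ whose complement has codimension at least $2$ \cite[\S6]{Be83}. The determinant of the evaluation map $\OO^{[n]}\to\OO^{\oplus n}$ on $\widetilde X$ is an anti-invariant section of the pullback of $\OO(\delta)$. It cuts out the exceptional divisor.

Let $x,y$ be local coordinates on $X$. Near a general point of $\Delta_{12}$, use as coordinates $u=x_1-x_2$, $v=y_1-y_2$ and $2n-2$ further functions: $x_1+x_2$, $y_1+y_2$ and coordinates of the other points. Let $T^+$ be spanned by the coordinate vector fields of these further functions. On the chart $v=uz$ of $\widetilde X$, the coordinates of $Y$ are $s=u^2$, $z$ and the further functions. Put $R=\partial_u+z\partial_v$. Then $\partial_s=R/2u$ and $\partial_z=u\partial_v$. So the pullbacks of $T_{X^n}$ and $T_Y$ to this chart are, respectively,
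\begin{equation}\label{lattices}
\TT_0=T^+\oplus\langle R,\ \partial_v\rangle,\qquad \TT_1=T^+\oplus\langle u^{-1}R,\ u\partial_v\rangle.
\end{equation}

The $u$- and $v$-components of an invariant vector field or one-form on $X^n$ vanish on $\Delta_{12}$, so they are divisible by $u$ on the chart. By \eqref{lattices} and Hartogs' theorem, such a field or form is regular on $Y$. Applied to $\sum\pi_i^*\xi$ and $\sum\pi_i^*\omega$, this defines $\xi_n$ and $\omega_n$. Since the function $\omega(\xi)$ is constant, $\omega_n(\xi_n)=n\,\omega(\xi)$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Phi\in\End(T_Y)$. Pull it back to the complement of the diagonals in $X^n$. By Hartogs' theorem it extends to an $S_n$-invariant endomorphism of $\bigoplus_i\pi_i^*T_X$. By the K\"unneth formula and invariance, all its off-diagonal blocks are given by one element of $H^0(T_X)\otimes H^0(\Omega_X)$. For $\Phi=c+\xi_n\otimes\omega_n$ this element is $\xi\otimes\omega$. So the map in the theorem is injective. For surjectivity, we may now assume that $\Phi=\bigoplus_i\pi_i^*\varphi$ with $\varphi\in\End(T_X)$.

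As $\Phi$ preserves both $\TT_0$ and $\TT_1$, it preserves the image of $u\TT_1$ in $\TT_0/u\TT_0$. This image is spanned by $R$. At a point $(p,p,\dots)$ of $\Delta_{12}$, the plane $\langle\partial_u,\partial_v\rangle$ is identified with $T_pX$, and $\Phi$ acts on it by $\varphi(p)$. Hence $(1,z)$ is an eigenvector of $\varphi(p)$ for every $z$. So $\varphi$ is multiplication by a holomorphic function, which is constant. This proves bijectivity.

Choose vector fields $\xi^a$ and one-forms $\omega^a$, for $1\leq a\leq e(X)$, such that $(\omega^a(\xi^b))$ is the identity matrix. Then $\Pi=\frac1n\sum_a\xi^a_n\otimes\omega^a_n$ is a projector onto a trivial subbundle of rank $e(X)\leq2$. Let $\mathcal E=\ker\Pi$. Let $V_0\subset H^0(T_X)$ and $W_0\subset H^0(\Omega_X)$ be the two kernels of the pairing. Then
\[
\End(\mathcal E)=(1-\Pi)\End(T_Y)(1-\Pi)\cong\CC\oplus(V_0\otimes W_0),
\]
and $V_0\otimes W_0$ is an ideal of square zero. So $\End(\mathcal E)$ has no nontrivial idempotent, and $\mathcal E$ is indecomposable.
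\end{proof}

\section{Determinants of subsheaves of $T_{X^{[n]}}$}

This section is devoted to Theorem \ref{det}, which bounds the first Chern class of a subsheaf of $T_Y$. No polarization of $Y$ is involved. Fix a saturated subsheaf $F\subset T_Y$ of rank $r$ with $0<r<2n$.

By symmetry and the description of the Picard group of a blow-up, there is an integer $k$ such that the pullback of $(\det F)(-k\delta)$ to $\widetilde X$ comes from a line bundle $M$ on $X^n$. This bundle is $S_n$-linearized. Since it is pulled back from the quotient, the transposition $(ij)$ acts trivially on $M|_{\Delta_{ij}}$. There are a divisor class $D$ on $X$ and a mixed class $P$ with
\[
c_1(M)=\sum_i\pi_i^*D+\sum_{i<j}\pi_{ij}^*P,\qquad c_1(F)=D_n+P_n+k\delta.
\]
Away from the diagonals, trivialize $\OO(\delta)$ by the anti-invariant section of \S3. Then $\det F\to\bigwedge^rT_Y$ gives a nonzero map $\sigma:M\to\bigwedge^rT_{X^n}$, which extends to $X^n$. The group $S_n$ acts on $\sigma$ by $\operatorname{sgn}^k$. Let $m\geq0$ be the order of vanishing of $\sigma$ along the diagonals.

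\begin{lemma}\label{km}
We have $-1\leq k\leq2m$.
\end{lemma}
\begin{proof}
On the chart of \S3, the order of $\sigma$ along $u=0$ is $m$ when measured in $\bigwedge^r\TT_0$. It is $k$ when measured in $\bigwedge^r\TT_1$, because $F$ is saturated. By \eqref{lattices},
\[
u\textstyle\bigwedge^r\TT_0\subset\bigwedge^r\TT_1\subset u^{-1}\bigwedge^r\TT_0,
\]
so $|k-m|\leq1$. It remains to exclude $m=0$, $k=1$. In that case $\sigma\in u\bigwedge^r\TT_1$. So its restriction to $u=0$, as a section of $\bigwedge^r\TT_0$, is $(\partial_u+z\partial_v)\wedge\alpha$ with $\alpha$ a section of $\bigwedge^{r-1}T^+$. But $\sigma$ comes from $X^n$, so this restriction is independent of $z$. Then $\alpha$ and $z\alpha$ are both independent of $z$, and $\alpha=0$. This contradicts $m=0$.
\end{proof}

The next lemma is a standard bound of Seshadri type.

\begin{lemma}\label{sesh}
Let $G$ be a numerical class on $X$. Suppose that for $j$ general points of $X$ there is an effective divisor of class $G$ with multiplicity at least $a$ at each of them. Then $G\cdot h\geq a\sqrt j/2$.
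\end{lemma}
\begin{proof}
We may assume $j\geq1$. Effective divisors of class $G$ form a projective scheme, so such a divisor exists for any $j$ distinct points. Choose the points on a smooth curve in $|lh|$, where $l=\lceil\sqrt j\,\rceil$. On the blow-up at these points, the strict transform of this curve has nonnegative self-intersection, so it is nef. Hence $l\,G\cdot h\geq ja$.
\end{proof}

\begin{theorem}\label{det}
There is an invertible subsheaf of $T_X$ of class $D$. There are also integers $n_0,n_2\geq0$ and $n_1\geq1$ with $n_0+n_1+n_2=n$ and $n_1+2n_2=r$, and numerical classes
\[
G_0=-D,\qquad G_1=L-D\ \text{ or }\ G_1=-\tfrac12K-D,\qquad G_2=-K-D,
\]
where $L\subset T_X$ is an invertible subsheaf, such that the following hold with $G=\frac1n\sum_pn_pG_p$.
\begin{enumerate}
\item If $n_p\geq1$, then $2G_p$ is the class of an effective divisor, and $G_p\cdot h\geq m\sqrt{n-1}/4$.
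\item $\|P\|\leq C\,G\cdot h$.
\item If $k=0$, then $n_1\leq C\big(1+(G_1\cdot h)^2\big)$.
\item If $k=0$ and $G\cdot h<1/4$, then $P=0$. Further, either $D=0$ and $H^0(T_X)\neq0$, or $D=-K$ and $H^0(\Omega_X)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bundle $\bigwedge^rT_{X^n}$ is the direct sum of the bundles $\bigotimes_i\pi_i^*\bigwedge^{r_i}T_X$, over $(r_i)\in\{0,1,2\}^n$ with $\sum r_i=r$.

Some nonzero component of $\sigma$ has an index $r_i=1$. Otherwise $\sigma$ is unchanged when any one summand $\pi_i^*T_X$ is multiplied by $-1$. The generic fibre of the pullback of $F$ is then the direct sum of its intersections with these summands, and the intersections have even dimension. By symmetry they have equal dimension, so $r=0$ or $2n$, a contradiction.

Fix such a component $\sigma_0$, and let $n_p$ be the number of $i$ with $r_i=p$. For $y\in X^{n-1}$ let $M_y=M|_{X\times\{y\}}$. This is a line bundle of class $D$, and by symmetry the position of the free variable does not matter. Fix all variables except the $i$-th at $y$, and apply a linear form to the fibre of the other tensor factors. Then $\sigma_0$ gives a map $M_y\to\bigwedge^{r_i}T_X$, which we call a \textit{slice}. A general slice is nonzero and vanishes to order at least $m$ at the $n-1$ points of $y$.

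For $r_i=0$ or $2$, the zero divisor of a general slice has class $G_0$ or $G_2$. For $r_i=1$, a general slice embeds $M_y$ in $T_X$, which proves the first assertion. Permutations of the indices with $r_i=1$ preserve $\sigma_0$ up to sign, so all these indices give the same slices. There are two cases.

\textbf{Case I:} All these slices have image in one saturated invertible subsheaf $L\subset T_X$. Put $G_1=L-D$. Then $\sigma_0$ is a section of the line bundle obtained by replacing each factor $T_X$ by $L$. The zero divisor of a general slice $M_y\to L$ has class $G_1$.

\textbf{Case II:} There is no such $L$. As slices are parametrized by an irreducible variety, two general slices $M_y\to T_X$ and $M_{y'}\to T_X$ have nonzero exterior product. Put $G_1=-\frac12K-D$. The zero divisor of this product has class $2G_1$.

\underline{\textit{Proof of (1):}} Each divisor just constructed has multiplicity at least $m$ at the general points $y$. Apply Lemma \ref{sesh}. Note also that if $n_p\geq1$ and $G_p\neq0$, then $G_p\cdot h\geq1/2$.

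\underline{\textit{Proof of (2):}} Assume $P\neq0$. By the seesaw theorem, $y\mapsto M_y$ is a nonconstant map to $\operatorname{Pic}(X)$. So the linear equivalence classes of the divisors above vary with $y$, and none of these divisors is zero. Thus
\begin{equation}\label{Pnonzero}
P\neq0\ \Longrightarrow\ G\cdot h\geq1/2.
\end{equation}

For any $P$, we define a nonzero section $\sigma_1$ of a line bundle on $X^n$. In Case I let $\sigma_1=\sigma_0$. In Case II, apply a fixed injection $T_X\to\OO(h)^{\oplus2}$ to every factor with $r_i=1$, and let $\sigma_1$ be a nonzero component of the result. Let $B_i$ be the class of this line bundle on the $i$-th factor. It is $G_{r_i}$, or $h-D=G_1+h+\frac12K$. In both cases $B_i\cdot h\leq G_{r_i}\cdot h+C$.

Give general values to all variables except the $i$-th and $j$-th. We find that $\pi_1^*B_i+\pi_2^*B_j-P$ is effective on $X^2$. The norm of an effective class on $X^2$ is at most a constant times its degree with respect to $\pi_1^*h+\pi_2^*h$. Mixed classes have degree zero, so $\|P\|\leq C(B_i+B_j)\cdot h$. Averaging over all pairs gives $\|P\|\leq C(1+G\cdot h)$. Now (2) follows from \eqref{Pnonzero}.

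\underline{\textit{Proof of (3):}} Here $\sigma$ is invariant. In Case I, let $J$ be the set of $i$ with $r_i=1$. In Case II, let $J$ be a set of at least $n_1/2$ such indices at which $\sigma_1$ uses the same summand of $\OO(h)^{\oplus2}$. Exchanging two vectors in an exterior product changes its sign, while $(ij)$ acts trivially on $M|_{\Delta_{ij}}$. So $\sigma_1$ vanishes on $\Delta_{ij}$ for all distinct $i,j\in J$. Lemma \ref{sesh} gives
\begin{equation}\label{anti}
B_i\cdot h\geq\tfrac12\sqrt{|J|-1}\qquad(i\in J),
\end{equation}
and (3) follows.

\underline{\textit{Proof of (4):}} We have $P=0$ by \eqref{Pnonzero}. Suppose $n_0\geq1$ and $G_0=0$. Then a general slice gives $M_y\cong\OO_X$, and the embedding $M_y\subset T_X$ is a nonzero vector field. Similarly, if $n_2\geq1$ and $G_2=0$, then $M_y\cong K^{-1}$, and we get a nonzero section of $T_X\otimes K\cong\Omega_X$.

In the remaining case, $G\cdot h<1/4$ forces $n_0+n_2<n/2$. Hence $n_1>n/2$, so $n_1\geq2$ and $G_1=0$. By \eqref{anti} we are not in Case I. So the exterior product of two general slices vanishes nowhere, and $T_X\cong M_y\oplus M_{y'}$. We now use the argument that opens the proof of \cite[Theorem 3.1]{Sa}. By \cite[Lemma 3.1]{Be00}, if $T_X=L_1\oplus L_2$, then $c_1(L_i)$ lies in the summand $H^1(L_i^{-1})$ of $H^1(\Omega_X)$. Here both Chern classes equal $D$, so $D=0$. Hence $K$ is numerically trivial and $c_2(X)=0$. Noether's formula gives $\chi(\OO_X)=0$, so $q(X)\geq1$. The second alternative of (4) holds.
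\end{proof}

\section{Degrees of divisors on $X^{[n]}$}

We now estimate the curve class $A^{2n-1}$. Throughout this section $A=H_n-t\delta$ is ample, $H-h$ is nef, and $t\leq\epsilon n^{-3/4}$, where $\epsilon$ is sufficiently small in terms of $X$ and $h$. We have $t>0$, since $\delta$ is negative on curves contracted by the Hilbert--Chow morphism. Note that $t$, $nt^2$ and $n^{3/2}t^2$ are all at most $\epsilon$.

\begin{theorem}\label{deg}
There is a positive multiple $\deg$ of the linear form $\gamma\mapsto\gamma\cdot A^{2n-1}$ such that:
\begin{enumerate}
\item $\deg D_n=D\cdot\beta$ for all $D\in N^1(X)_{\mathbb R}$, where $\beta=H+O(nt^2)$,
\item $\deg\delta=2(n-1)t\,\big(1+O(t+nt^2)\big)$,
\item $\deg P_n=O(n^{3/2}t^2)\,\|P\|$ for every mixed class $P$.
\end{enumerate}
\end{theorem}

We add the points one at a time. For $j\leq n$ let $A_j=H_j-t\delta$ on $X^{[j]}$. This class is nef. Indeed, given a curve in $X^{[j]}$, add $n-j$ fixed points away from all the subschemes it parametrizes. This gives a curve of the same degree in $Y$. Put
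\[
V_j=\int_{X^{[j]}}e^{A_j},\qquad V_{-1}=0,\qquad w=H^2/2.
\]
Since $1\leq H\cdot h\leq H^2$, we have $w\geq1/2$ and $\|H\|=O(w)$.

Let $N_j$ be the nested Hilbert scheme of pairs $Z'\subset Z$ of lengths $j-1$ and $j$. It has maps $\phi:N_j\to X^{[j-1]}$, $\psi:N_j\to X^{[j]}$ and $\rho:N_j\to X$, the last giving the residual point. We use the following standard facts, see \cite{Ch}, \cite[\S\S2--3]{ES} and \cite{Le}. The variety $N_j$ is smooth and irreducible. The map $(\psi,\rho)$ is birational onto the universal subscheme, so $\psi$ has degree $j$. The map $(\phi,\rho)$ is the blow-up of $X^{[j-1]}\times X$ along the universal subscheme. Its exceptional divisor $\Sigma_j$ is irreducible for $j\geq2$, and $\Sigma_1=0$. Finally,
\[
\psi^*\delta=\phi^*\delta+\Sigma_j,\qquad\psi^*\gamma_j=\phi^*\gamma_{j-1}+\rho^*\gamma,\qquad\psi_*\rho^*\gamma=\gamma_j.
\]
For a class $H'$ on $X$ and $\tau\geq0$, put
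\[
B_j(H',\tau)=\phi^*A_{j-1}+\rho^*H'-\tau\Sigma_j.
\]
Then $B_j(H,t)=\psi^*A_j$. By convexity, $B_j(H,\tau)$ is nef for $0\leq\tau\leq t$.

Let $\PP\to X$ be the $\PP^1$-bundle of nonreduced length $2$ subschemes. Let $\lambda=\det\OO^{[2]}|_{\PP}$, the tautological quotient of $\Omega_X$. The class $\eta=\lambda+h$ is globally generated.

For $j\geq2$, a general point of $\Sigma_j$ is $(Z'\subset Z)=(W\sqcup x\subset W\sqcup\zeta)$, where $W\in X^{[j-2]}$ and $\zeta\in\PP$ is supported at $x$. Choose a smooth projective variety $\widetilde\Sigma_j$ with birational morphisms to $\Sigma_j$ and to $X^{[j-2]}\times\PP$ resolving this correspondence. It also maps birationally to $N_{j-1}\times_X\PP$, by $(W\subset Z',\zeta)$. We omit pullbacks to $\widetilde\Sigma_j$ from the notation.

\begin{lemma}\label{restrict}
There are divisors $0\leq\Gamma_1\leq\Gamma_2\leq2\Gamma_1$ on $\widetilde\Sigma_j$, with $\Gamma_1$ linearly equivalent to the pullback of $\Sigma_{j-1}$, such that
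\[
B_j(H',\tau)|_{\widetilde\Sigma_j}=A_{j-2}+(H+H'+\tau\eta)-\tau h-t\Gamma_1-\tau(\Gamma_2-\Gamma_1).
\]
\end{lemma}
\begin{proof}
Regard the structure sheaves of the families $W,x,\zeta,Z',Z$ as vector bundles on $\widetilde\Sigma_j$. Let $\Gamma_1$ and $\Gamma_2$ be the divisors of the determinants of the generic isomorphisms
\[
\OO_{Z'}\to\OO_W\oplus\OO_x,\qquad\OO_Z\to\OO_W\oplus\OO_\zeta.
\]
If $\delta_W$ is the class $\delta$ of $X^{[j-2]}$, then $\phi^*\delta=\delta_W+\Gamma_1$ and $\psi^*\delta=\delta_W-\lambda+\Gamma_2$. This gives the formula and the class of $\Gamma_1$.

The cokernels of the two maps are $\OO_{W\cap x}$ and $\OO_{W\cap\zeta}$. Their lengths over the local ring of a prime divisor are the coefficients of that divisor in $\Gamma_1$ and $\Gamma_2$. Over this local ring there is an exact sequence $0\to\OO_x\to\OO_\zeta\to\OO_x\to0$. Restricting it to $W$ gives an exact sequence $\OO_{W\cap x}\to\OO_{W\cap\zeta}\to\OO_{W\cap x}\to0$. Hence $\Gamma_1\leq\Gamma_2\leq2\Gamma_1$.
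\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Below, $H'$ is $H$ or $2H-th$, and $0\leq\tau\leq2t$. As $\eta$ has degree one on the fibres of $\PP\to X$, we have for $\gamma\in H^2(X)$
\begin{equation}\label{onP}
\int_\PP e^{H+H'+\tau\eta}=\frac\tau2(H+H')^2+O(\tau^2w),\qquad\int_\PP\gamma\,e^{2H+\tau\eta}=O(\tau w)\|\gamma\|.
\end{equation}

\underline{\textit{Claim:}} For $1\leq j\leq n$,
\begin{gather}
\Vol B_j(H',\tau)=\tfrac12H'^{\,2}\,V_{j-1}+O(t^2w)V_{j-2},\label{vol}\\
jV_j=\big(w+O(nt^2)\big)V_{j-1},\qquad wV_{j-1}\leq2jV_j.\label{ratio}
\end{gather}

This is clear for $j=1$. For $j\geq2$ we show
\[
0\leq\Vol B_j(H',0)-\Vol B_j(H',\tau)\leq\tau\Vol_{X^{[j-2]}\times\PP}(A_{j-2}+H+H'+\tau\eta).
\]
By continuity we may take the classes to be $\mathbb Q$-divisors. Let $l$ be sufficiently divisible. Subtract $\Sigma_j$ from $lB_j(H',0)$, one copy at a time, $l\tau$ times. Each step lowers $h^0$ by at most the $h^0$ of the restriction to $\Sigma_j$. By Lemma \ref{restrict} and the effectivity of $h$ and $\eta$, this is at most $h^0\big(l(A_{j-2}+H+H'+\tau\eta)\big)$. Letting $l\to\infty$ gives the inequality. With \eqref{onP}, it gives \eqref{vol}.

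Taking $H'=H$ and $\tau=t$, we get $jV_j=wV_{j-1}+O(t^2w)V_{j-2}$. By induction, $wV_{j-2}\leq2nV_{j-1}$. This gives the first part of \eqref{ratio}, with a constant independent of $j$. The second part follows because $nt^2$ is small. The Claim is proved, and in particular all $V_j$ with $0\le j\le n$ are positive.

We define $\deg\gamma=V_{n-1}^{-1}\int_Y\gamma\,e^A$.

\underline{\textit{Proof of (1):}} For $\alpha\in H^2(N_j)$, differentiation in $\tau$ gives
\begin{equation}\label{ftc}
\int_{N_j}\alpha\,e^{\psi^*A_j}=\int_{N_j}\alpha\,e^{B_j(H,0)}-\int_0^t\Big(\int_{\widetilde\Sigma_j}\alpha\,e^{B_j(H,\tau)}\Big)d\tau.
\end{equation}
Let $\gamma$ be a nef $(1,1)$-class on $X$ and $\tau\leq t$. By Lemma \ref{restrict}, \eqref{mono} and \eqref{onP},
\begin{equation}\label{first}
\int_{\widetilde\Sigma_j}\rho^*\gamma\,e^{B_j(H,\tau)}=O(\tau w)\|\gamma\|V_{j-2}.
\end{equation}
Taking $\alpha=\rho^*\gamma$ in \eqref{ftc} and using \eqref{ratio}, we get
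\begin{equation}\label{gamma}
\int_{X^{[j]}}\gamma_j\,e^{A_j}=\big(\gamma\cdot H+O(jt^2)\|\gamma\|\big)V_{j-1}.
\end{equation}
Nef classes span $N^1(X)_{\mathbb R}$, so (1) follows.

\underline{\textit{Proof of (2):}} The divisor $\Sigma_n$ maps birationally onto the divisor of nonreduced subschemes. So $2\int_Y\delta\,e^A=\Vol(A|_{\widetilde\Sigma_n})$. By Lemma \ref{restrict} and \eqref{onP}, this is at most $4twV_{n-2}(1+O(t))$.

For the lower bound, rewrite Lemma \ref{restrict} as
\[
A|_{\widetilde\Sigma_n}=B+t\eta+t(2\Gamma_1-\Gamma_2),\qquad B=B_{n-1}(2H-th,\,2t).
\]
So $\Vol(A|_{\widetilde\Sigma_n})$ is at least the volume of $B+t\eta$ on $N_{n-1}\times_X\PP$. The direct image of $\OO(a\eta)$ on $N_{n-1}$ is $\rho^*\operatorname{Sym}^a(\Omega_X(h))$, which contains $\OO^{\oplus(a+1)}$. Hence that volume is at least $t\Vol(B)$. By \eqref{vol} and \eqref{ratio},
\[
\Vol(B)=4wV_{n-2}\big(1+O(t+nt^2)\big).
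\]
Therefore $\int_Y\delta\,e^A=2twV_{n-2}(1+O(t+nt^2))$. Now (2) follows from \eqref{ratio} with $j=n-1$.

\underline{\textit{Proof of (3):}} Let $\omega$ be a one-form on $X$ of norm $1$. Consider the nef classes $\gamma=\sqrt{-1}\,\omega\wedge\bar\omega$ on $X$ and $\Theta_j=\sqrt{-1}\,\omega_j\wedge\bar\omega_j$ on $X^{[j]}$. We have $\Theta_j-\gamma_j=P_j$, where
\[
P=\sqrt{-1}\,(\pi_1^*\omega\wedge\pi_2^*\bar\omega+\pi_2^*\omega\wedge\pi_1^*\bar\omega).
\]
Such classes span the mixed classes, so it is enough to treat this $P$. Put $\theta_j=V_j^{-1}\int\Theta_j\,e^{A_j}\geq0$.

For $j\geq2$, we have $P_j=\psi_*\alpha$ with $\alpha=\sqrt{-1}\,\rho^*\omega\wedge\phi^*\bar\omega_{j-1}$. For this $\alpha$, the first term on the right of \eqref{ftc} vanishes: it is an integral over $X^{[j-1]}\times X$ of a class of odd degree on each factor. To bound the second term, use the Cauchy--Schwarz inequality for the semipositive Hermitian form
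\[
(\omega',\omega'')\longmapsto\int_{\widetilde\Sigma_j}\sqrt{-1}\,\omega'\wedge\bar\omega''\,e^{B_j(H,\tau)}
\]
on holomorphic one-forms. The square norm of $\rho^*\omega$ is $O(\tau w)V_{j-2}$ by \eqref{first}. On $\widetilde\Sigma_j$ we have $\phi^*\omega_{j-1}=\omega_{j-2}+\rho^*\omega$. By Lemma \ref{restrict} and \eqref{mono}, the square norm of this form is at most
\[
\int_{X^{[j-2]}\times\PP}(\Theta_{j-2}+\gamma)\,e^{A_{j-2}+2H+\tau\eta}=O(\tau w)(1+\theta_{j-2})V_{j-2}.
\]
Here the cross terms again vanish because of odd degrees. Using \eqref{ratio}, we obtain
\begin{equation}\label{mixed}
\int_{X^{[j]}}P_j\,e^{A_j}=O(jt^2)\sqrt{1+\theta_{j-2}}\;V_{j-1}.
\end{equation}

We have $\theta_0=0$ and $\theta_1=O(1)$. Add \eqref{gamma} to \eqref{mixed}, divide by $V_j$, and use \eqref{ratio}. This gives a constant $C\geq\max(1,\theta_1)$ with
\[
\theta_j\leq Cj\big(1+jt^2\sqrt{1+\theta_{j-2}}\big)\qquad(2\leq j\leq n).
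\]
Since $n^{3/2}t^2$ is small, induction gives $\theta_j\leq2Cj$. Now \eqref{mixed} with $j=n$ gives (3).
\end{proof}

\section{Stability of the tangent bundle of punctual Hilbert scheme}

We combine Theorems \ref{det} and \ref{deg} to prove the criterion.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\deg$ and $\beta$ be as in Theorem \ref{deg}. Put $d=\deg\delta$ and $\mu=-K\cdot\beta/2$, so that $T_Y$ has slope $\mu/n$. For small $\epsilon$, the class $\beta-h/2$ is nef and $0<d\leq3(n-1)t$. The three conditions read:
\begin{enumerate}
\item[(i)] $L\cdot\beta<\mu+d$ for all invertible $L\subset T_X$,
\item[(ii)] $\mu>0$ if $H^0(T_X)\neq0$,
\item[(iii)] $\mu<0$ if $H^0(\Omega_X)\neq0$.
\end{enumerate}

By \cite[Theorem B]{St} there is an injection $T_X^{[n]}\to T_Y$. So each $L\subset T_X$ gives a subsheaf $L^{[n]}\subset T_Y$ of rank $n$ and degree $L\cdot\beta-d$. A nonzero vector field gives $\OO_Y\subset T_Y$, and a nonzero one-form gives $\OO_Y\subset\Omega_Y$. Hence stability implies (i)--(iii), and semistability implies their weak forms.

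Conversely, assume the weak forms. Let $F\subset T_Y$ be saturated of rank $r$, with $0<r<2n$ and $\deg F\geq r\mu/n$. We show that $\deg F=r\mu/n$ and that equality occurs in one of (i)--(iii). This proves both remaining implications.

Use the notation of \S4 for $F$. We have
\[
(D+G_0)\cdot\beta=0,\qquad(D+G_1)\cdot\beta\leq\mu+d,\qquad(D+G_2)\cdot\beta=2\mu.
\]
Averaging with weights $n_p/n$ gives $D\cdot\beta\leq\frac rn\mu+\frac{n_1}nd-G\cdot\beta$. If $n_p\geq1$, effectivity gives $G_p\cdot\beta\geq\frac12G_p\cdot h\geq0$. So Theorem \ref{det}(2) and Theorem \ref{deg}(3) give $|\deg P_n|\leq\frac12G\cdot\beta$ for small $\epsilon$. As $\deg F=D\cdot\beta+\deg P_n+kd$, we obtain
\begin{equation}\label{key}
0\leq\deg F-\frac rn\mu\leq\Big(\frac{n_1}n+k\Big)d-\frac12G\cdot\beta.
\end{equation}

Suppose $m\geq1$. Then Theorem \ref{det}(1), \eqref{key} and Lemma \ref{km} give
\[
\frac{m\sqrt{n-1}}{16}\leq\frac12G\cdot\beta\leq3md\leq9m(n-1)t.
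\]
So $1\leq144\sqrt{n-1}\,t\leq144\epsilon$, which is false for small $\epsilon$. Hence $m=0$, and $k\in\{-1,0\}$ by Lemma \ref{km}.

\textbf{Case 1:} $k=-1$. The right side of \eqref{key} is at most $0$. So $\deg F=r\mu/n$, $n_1=n$ and $G\cdot\beta=0$. It follows that $r=n$, $P=0$ and $D\cdot\beta=\mu+d$. The invertible subsheaf of $T_X$ of class $D$ gives equality in (i).

\textbf{Case 2:} $k=0$. By \eqref{key}, $G\cdot\beta\leq2n_1d/n$. In particular $G_1\cdot\beta\leq2d$, so $n_1=O(1+d^2)$ by Theorem \ref{det}(3). Therefore
\[
G\cdot h=O\Big(\frac{d+d^3}n\Big)=O(t+n^2t^3)=O(\epsilon).
\]
For small $\epsilon$, Theorem \ref{det}(4) applies. So $P=0$, and there are two possibilities.

If $D=0$ and $H^0(T_X)\neq0$, then $0=\deg F\geq r\mu/n$, while $\mu\geq0$ by the weak form of (ii). If $D=-K$ and $H^0(\Omega_X)\neq0$, then $2\mu=\deg F\geq r\mu/n$ with $r<2n$, while $\mu\leq0$ by the weak form of (iii). Either way $\mu=0=\deg F$, and equality occurs in (ii) or (iii).
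\end{proof}

\section{Varying the polarization}

It remains to deduce Theorems \ref{C} and \ref{D}. Let $\Gamma\subset X$ be an irreducible curve. Fix $n-1$ distinct smooth points of $\Gamma$ and let one more point move on $\Gamma$. On the resulting curve in $Y$, the class $H_n$ has degree $H\cdot\Gamma$ and $\delta$ has degree $n-1$. So if $H_n-t\delta$ is ample, then
\begin{equation}\label{ample}
0<(n-1)t<H\cdot\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
After scaling, assume $H-h$ is nef. In this proof constants may depend on $H$. By \eqref{ample}, $nt=O(1)$. So $tn^{3/4}=O(t^{1/4})$, and Theorems \ref{B} and \ref{deg} apply when $t_0$ is small. They give
\[
\beta=H+O(nt^2)=H+O(t),\qquad d=2(n-1)t\,(1+O(t)).
\]
By our assumptions on $K\cdot H$, conditions (ii) and (iii) hold for small $t_0$.

On the ample cone we have $\nu(\beta)=\max\{0,\ \sup_{L\subset T_X}(L+\frac12K)\cdot\beta\}$. This is a finite convex function, so it is locally Lipschitz, and $\nu(\beta)=\nu(H)+O(nt^2)$. Condition (i) holds if $\nu(\beta)<d$, and its weak form fails if $\nu(\beta)>d$. This proves (1) and (2).

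If $T_X$ is $H$-semistable and $K\cdot H\neq0$, then $\nu(H)=0$, and the assumptions on $K\cdot H$ follow from semistability. So the last assertion follows on taking $t_0<1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For (1), scale $H$ so that $H-h$ is nef. By \eqref{ample}, $t\leq\epsilon n^{-3/4}$ for large $n$.

For (2), let $\kappa$ be the largest $h$-degree of a member of a finite set of irreducible curves spanning $\overline{NE}(X)$. Scale the ample class $H_n-t\delta$ so that $(n-1)t=\kappa$. By \eqref{ample}, $H-h$ is then nef. So Theorem \ref{B} applies as soon as $\kappa/(n-1)\leq\epsilon n^{-3/4}$. If $q(X)=0$, every divisor class on $Y$ has the form $H_n-t\delta$.

In (3), the surface is $\PP^2$, or a K3 surface, or has ample canonical class. In each case it has a K\"ahler--Einstein metric in an ample class $H$ \cite{Au}, \cite{Yau}. So $T_X$ is $H$-semistable \cite{Ko}. There are no one-forms, and only $\PP^2$ has vector fields, so the assumptions of Theorem \ref{D} hold with $\nu(H)=0$. Every polarization of $Y$ is a multiple of some $H_n-t\delta$. For large $n$ we have $t<\min(t_0,1/c)$ by \eqref{ample}, and Theorem \ref{D}(1) gives stability.
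\end{proof}

\begin{example}\label{plane}
Let $X=\PP^2$, let $H$ be a line, and let $n=2$. Invertible subsheaves of $T_X$ have degree at most $1$, so (i)--(iii) hold for every polarization. Now $Y$ is a $\PP^2$-bundle over the dual plane, and $H_2-\delta$ is the pullback of a line. As $t\to1$ from below, the ray of $(H_2-t\delta)^3$ tends to the ray of a line in a fibre. On such a line both $T_Y$ and the relative tangent bundle have degree $3$, while their ranks are $4$ and $2$. So $T_Y$ is unstable for $t$ close to $1$. Thus neither the bound on $t$ in Theorem \ref{B} nor the bound on $n$ in Theorem \ref{C} can be dropped.
\end{example}

\begin{example}\label{hirz}
Let $X=\mathbb F_a$ with $a\geq2$, with negative section $C_0$ and fibre $f$. By Theorem \ref{A}, $T_Y$ is simple. The relative tangent bundle $L$ of the ruling satisfies $L+\frac12K=C_0+\frac{a-2}2f$. So $T_X$ is unstable for every $H$, and
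\[
\nu(H)=H\cdot C_0+\tfrac{a-2}2\,H\cdot f.
\]

Take the very ample class $H$ with $H\cdot C_0=H\cdot f=1$, so that $\nu(H)=a/2$. The bundle $\OO((n-1)H)^{[n]}$ is globally generated, so $(n-1)H_n-\delta$ is nef. Hence $H_n-t\delta$ is ample for $0<t<1/(n-1)$. By Theorem \ref{D}, for $a=2,3$ and large $n$, the bundle $T_Y$ is stable with respect to $nH_n-\delta$.

For $a\geq5$, take any polarization of $Y$ and scale it as in the proof of Theorem \ref{C}(2). By \eqref{ample} and Theorem \ref{deg}, $(L+\frac12K)\cdot\beta\geq a\kappa/2-O(1/n)$ and $d=2\kappa+O(1/n)$. So for large $n$, the subsheaf $L^{[n]}$ makes $T_Y$ unstable for every polarization. These estimates do not decide the case $a=4$.
\end{example}

\end{document}
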